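# State Amplification with General Targets: A Single-Letter Region and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender observes an i.i.d. sequence $S^n$ noncausally, transmits a message at rate $R$ over a state-dependent channel, and helps the receiver reduce its uncertainty about a target sequence $T^n$ at rate $\Delta$. Kim, Sutivong, and Cover found the optimal tradeoff for $T=S$. We find it whenever $T$ is a function of $S$, using a second code layer that the receiver need not decode. We then show that two further extensions are impossible. If the sender's knowledge of the state is imperfect, no algorithm can approximate the maximum uncertainty reduction rate. If the sender knows the state exactly but list size is replaced by Hamming distortion, no algorithm can approximate the minimum distortion. In particular, the noncausal capacity–distortion problem has no single-letter solution, and hybrid coding is strictly suboptimal.

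## I. Introduction

A sender who knows the i.i.d. states of a channel $p(y|x,s)$ in advance can send a message at rate $R$ and also shorten the receiver's list of likely state sequences by a factor $2^{n\Delta}$. Kim, Sutivong, and Cover [1] proved that the optimal tradeoff is
$$R\le I(U;Y)-I(U;S),\qquad \Delta\le H(S),\qquad R+\Delta\le I(X,S;Y)\tag{1}$$
over all $p(u,x|s)$. In this theorem the receiver wants exactly what the sender knows, and its knowledge is measured by list size. What happens when either condition is dropped?

To pose the question, let $(S_i,T_i)$ be i.i.d. $\sim p(s,t)$ and let $p(y|x,s,t)$ be a memoryless channel. All alphabets are finite. The sender maps $S^n$ and an independent uniform message $W\in[2^{nR}]$ to $X^n$. From $Y^n$, the receiver forms an estimate $\hat W$ and a list of at most $2^{n(H(T)-\Delta)}$ candidates for the *target* $T^n$. A nonnegative pair $(R,\Delta)$ is achievable if, as $n\to\infty$, the message is decoded and the list contains $T^n$ with probability tending to one. Let $\mathcal R^*$ be the closure of the achievable pairs, and let $\Delta^*$ be the largest $\Delta$ with $(0,\Delta)\in\mathcal R^*$.

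We prove three results.

1. If $T=g(S)$, then $\mathcal R^*$ has a single-letter description with two auxiliary variables (Theorem 1). It contains (1) as the case $T=S$. The coding scheme of [1] is in general strictly suboptimal here.
2. If $T$ is the channel state and $S$ is the sender's imperfect knowledge of it, then $\Delta^*$ is uncomputable (Theorem 2). It suffices to hide one bit per channel use from the sender.
3. If $T=S$ and the receiver estimates the state symbol by symbol, then the minimum Hamming distortion is uncomputable (Theorem 3).

The distortion problem was solved for the quadratic Gaussian case by Sutivong, Chiang, Cover, and Kim [2], and its general form is listed as open in [1]. Choudhuri, Kim, and Mitra [3] solved it for causal encoders and again posed the noncausal case, as did Li et al. [4] with noisy state information. The standard inner bound is hybrid coding, in which the receiver decodes a Gelfand–Pinsker codeword [5] and combines it with the channel output; see [3], [4]. Tian, Bandemer, and Shamai [6] studied noisy observations in the Gaussian case. Koyluoglu, Soundararajan, and Vishwanath [7] added masking from a second receiver to (1), and Le Treust and Bloch [8] combined leakage and coordination for causal encoders.

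Undecidability is known for network coding [9] and for the capacity of channels with memory [10], and Marton's inner bound was recently shown to be suboptimal [11]. Our problems have one sender, one receiver, and no memory, and the obstruction applies even to approximation. Its source is the undecidability theorem of Bowen, Chapman, Lubotzky, and Vidick [12], [13], which we use as stated in Section III.

Section II treats targets known to the sender. Section III constructs the channels for Theorem 2, and Section IV proves the converse for them. Section V treats distortion, and Section VI concludes. Logarithms are to base 2.

## II. Optimal $(R,\Delta)$ Tradeoff: Target Known to the Sender

**Theorem 1.** *If $T=g(S)$, then $\mathcal R^*$ is the set of nonnegative pairs satisfying*
$$R\le I(U;Y)-I(U;S),\tag{2}$$
$$\Delta\le H(T),\tag{3}$$
$$R+\Delta\le I(U,V,T;Y)-I(U,V;S|T)\tag{4}$$
*for some $p(s)p(u,v,x|s)p(y|x,s)$ with $|\mathcal U|\le|\mathcal X||\mathcal S|+1$ and $|\mathcal V|\le|\mathcal X||\mathcal S|$.*

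For $T=S$ the choice $V=X$ is optimal and gives (1). The bound (4) has the form of the sum rate of a cooperative multiple access channel with one informed encoder [14], with $T$ in the role of the uninformed encoder's input.

**Corollary 1.** *If $T=g(S)$, then*
$$\Delta^*=\min\Big\{H(T),\ \max_{p(v,x|s)}\big[I(V,T;Y)-I(V;S|T)\big]\Big\}.$$

*Proof of Theorem 1.* We begin with achievability. Put
$$R_0=I(U;Y)-I(U;S),\qquad R_1=I(V;Y|U,T)-I(V;S|U,T).$$
Since $T$ is a function of $S$, the right side of (4) equals
$$R_0+I(T;U,Y)+R_1.\tag{5}$$
Suppose $R_0>0$. Take $R<R_0$ and a small $\delta>0$, and set $\rho=R_0-R-3\delta>0$.

Choose a random hash $b:\mathcal T^n\to[2^{n\rho}]$. For each pair $(w,b)$ draw a bin of $2^{n(I(U;S)+\delta)}$ codewords $u^n$. For *every pair of sequences* $(u^n,t^n)$ draw an independent subcodebook of $2^{n(I(V;S|U,T)+\delta)}$ codewords from $\prod_i p(v_i|u_i,t_i)$.

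The sender finds $u^n$ in bin $(w,b(t^n))$ that is jointly typical with $s^n$. It then finds $v^n$ in subcodebook $(u^n,t^n)$ that is jointly typical with $(u^n,s^n)$, and draws $x^n$ from $\prod_i p(x_i|u_i,v_i,s_i)$. By the covering and conditional typicality lemmas [15], all these sequences and $y^n$ are jointly typical with high probability.

The $u$-codebook has rate below $I(U;Y)$, so the receiver recovers $u^n$ and its bin [16]. It lists every $\tilde t^n$ that has the right hash and whose subcodebook $(u^n,\tilde t^n)$ contains a codeword jointly typical with $(u^n,\tilde t^n,y^n)$. The true sequence is listed with high probability.

For $\tilde t^n\ne t^n$, the hash value and subcodebooks of $\tilde t^n$ are independent of the transmission. Hence the expected number of false entries is at most
$$2^{nH(T|U,Y)}\cdot2^{-n\rho}\cdot2^{-nR_1}\cdot 2^{n\delta'},$$
where $\delta'\to0$ with $\delta$ and the typicality parameters. By Markov's inequality and (5), every $\Delta$ satisfying (3) and (4) is approached. Fixing the random choices gives a deterministic code.

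If $R_0=0$, then $R=0$. Replace $(U,V)$ by $(\text{constant},(U,V))$, which preserves (4), and use the same code without the first layer and the hash.

For the converse, Fano's inequality and its list version [1, Lemma 1] give
$$nR\le I(W;Y^n)+n\epsilon_n,\qquad n\Delta\le I(T^n;Y^n)+n\epsilon_n,$$
with $\epsilon_n\to0$. The second inequality gives (3). Set
$$U_i=(W,Y^{i-1},S_{i+1}^n),\qquad V_i=T^{i-1}.$$
The Gelfand–Pinsker converse [5] gives $I(W;Y^n)\le\sum_i[I(U_i;Y_i)-I(U_i;S_i)]$. Moreover, $(U_i,V_i,T_i)$ is equivalent to $(W,T^n,Y^{i-1},S_{i+1}^n)$. Therefore
$$\begin{aligned}
n(R+\Delta-2\epsilon_n)&\le I(W,T^n;Y^n)\le\sum_i I(W,T^n,Y^{i-1};Y_i)\\
&=\sum_i\big[I(U_i,V_i,T_i;Y_i)-I(S_{i+1}^n;Y_i|W,T^n,Y^{i-1})\big]\\
&\overset{(a)}=\sum_i\big[I(U_i,V_i,T_i;Y_i)-I(Y^{i-1};S_i|W,T^n,S_{i+1}^n)\big]\\
&\overset{(b)}=\sum_i\big[I(U_i,V_i,T_i;Y_i)-I(U_i,V_i;S_i|T_i)\big].
\end{aligned}$$
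Here (a) is the Csiszár sum identity, and (b) holds because $S_i$ is independent of $(W,T^n,S_{i+1}^n)$ given $T_i$. Also $(U_i,V_i)\to(X_i,S_i)\to Y_i$ is a Markov chain. We absorb a time-sharing variable into $U$.

The cardinality bounds follow from the support lemma [15]. For $U$, preserve $p(x,s)$, $H(S|U)-H(Y|U)$, and $H(S|U,V,T)-H(Y|U,V,T)$. For $V$, given each $u$, preserve $p(x,s|u)$ and the last difference. Compactness then lets $\epsilon_n\to0$. ∎

The scheme of [1] corresponds to constant $V$. It can lose a large factor.

**Example 1.** Let $S=(T,S_0)$, where $T$ is uniform on $\{0,1\}^k$ and $S_0$ is independent and uniform on $\{0,1,\text{good}\}$. Let $Y_0$ equal the binary input $X$ if $S_0$ is good, and $S_0$ otherwise. The output is $Y=(J,T_J\oplus Y_0)$, with $J$ independent and uniform on $[k]$. Taking $X$ uniform and $V=Y_0$ gives $\Delta^*\ge1/3$.

If $V$ is constant, then (2) forces
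$$I(U;S)\le I(U;Y)\le\tfrac1k I(T;U,Y_0)\le\tfrac1k\big(I(U;S)+1\big).$$
Thus $I(U,T;S_0)\to0$ as $k\to\infty$. Consequently
$$\Delta\le1-H(Y_0|U,T)\le1-H_2(1/3)+o(1)\approx0.082,$$
where $H_2$ is the binary entropy function.

## III. Uncomputability: Imperfect State Information

We now let $T$ be the channel state, so that the channel is $p(y|x,t)$. This is the problem of [1], except that the sender observes $S$ in place of the state.

**Theorem 2.** *There is no algorithm that, given rational $p(s,t)$, $p(y|x,t)$, and $\theta$, halts exactly when $\Delta^*<\theta$. In particular, no algorithm approximates $\Delta^*$ to a prescribed accuracy. This holds even if $T$ is obtained by passing $S$ through an erasure channel.*

We work with the equivocation
$$e^*=\inf\tfrac1nH(T^n|Y^n)=H(T)-\Delta^*,\tag{6}$$
where the infimum is over all $n$ and all maps $S^n\mapsto X^n$. The equality follows in one direction from the list Fano inequality. In the other, repeat a code and list the conditionally typical sequences.

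The idea is to design a channel on which every good code copies data between channel uses along the edges of a graph, and that graph must obey prescribed local rules. We first describe the rules.

A *local system* consists of an integer $K$, finitely many *types* $\tau=1,2,\dots$ with sizes $\kappa_\tau\in\{2,3\}$, and finitely many *labels*. Each label $\ell$ declares some types *active* and assigns to each of them a set $\ell(\tau)\subseteq[K]$ of $\kappa_\tau-1$ *slots*. For every label and slot $k$, we require that $\ell(\tau)=\{k\}$ for some active $\tau$.

A *configuration* on $[n]$ consists of labels $\ell_i$ and pointers $\pi:[n]\times[K]\to[n]$. For $\tau$ active at $i$, define the hyperedge
$$e_\tau(i)=\{i\}\cup\{\pi(i,k):k\in\ell_i(\tau)\}.$$
Vertex $i$ is *consistent* if, for every $\tau$ active at $i$, we have $|e_\tau(i)|=\kappa_\tau$, and every $j\in e_\tau(i)$ has $\tau$ active and $e_\tau(j)=e_\tau(i)$. The configuration is *perfect* if all vertices are consistent and exactly $K$ slots point to each vertex.

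We use the following form of [12, Theorems 7.3 and 7.4], whose proof is completed in [13]. The family $\mathcal F$ consists of the patterns that pass all challenges of their subgroup test.

**Theorem A** (Bowen–Chapman–Lubotzky–Vidick). *From a Turing machine one can compute a finite subset $\mathcal W$ of a finitely generated free group and a family $\mathcal F$ of subsets of $\mathcal W$ with the following property. Call a point $x$ of an action of the group accepted if $\{w\in\mathcal W:wx=x\}\in\mathcal F$. If the machine halts, some action on a nonempty finite set has all points accepted. Otherwise there is $\lambda>0$ such that, in every finite action, at least a fraction $\lambda$ of the points are not accepted.*

**Lemma 1.** *From a Turing machine one can compute a local system that has a perfect configuration if the machine halts. If the machine does not halt, the fraction of inconsistent vertices is bounded away from zero over all configurations.*

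*Proof.* Enlarge $\mathcal W$ to a ball of positive radius about the identity $1$, adjusting $\mathcal F$ accordingly. The slots are $\mathcal W\times\{+,-\}$, and there are $|\mathcal W|$ colors.

Each label has a role $a\in\mathbb Z_3$. A role-0 label is a tuple of colors $(\gamma_w)_{w\in\mathcal W}$ with $\{w:\gamma_w=\gamma_1\}\in\mathcal F$. A role-1 label is a color, and there is one role-2 label. The types are as follows.

- For $a\in\mathbb Z_3$ and $w\in\mathcal W$, the size-2 type $(a,w)$ uses slot $(w,+)$ in role $a$ and slot $(w,-)$ in role $a+1$.
- For $w_0,w_1,w_2\in\mathcal W$ with $w_2w_1w_0=1$, a size-3 type uses slots $(w_a,+)$ and $(w_{a-1},-)$ in each role $a$.
- For $w\in\mathcal W$ and a color $\gamma$, a size-2 type $[w,\gamma]$ uses slot $(w,-)$ at the role-1 label $\gamma$. It is also active at role-0 labels with $\gamma_w=\gamma$. There it uses slot $(1,+)$ if $\gamma_w=\gamma_1$, and slot $(w,+)$ otherwise.

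Suppose an action has all points accepted. Color its points greedily so that $\gamma(wx)\ne\gamma(x)$ whenever $w\in\mathcal W$ and $wx\ne x$. Take vertices $(x,a)$ of role $a$, and let slot $(w,\pm)$ point to $(w^{\pm1}x,a\pm1)$. Label $(x,0)$ by $(\gamma(wx))_w$ and $(x,1)$ by $\gamma(x)$. This configuration is perfect.

Conversely, take a sequence of configurations with $o(n)$ inconsistent vertices. Every vertex to which a consistent vertex points must point back. So at most $K$ consistent vertices point to any vertex, and all but $o(n)$ vertices reach only consistent vertices in three steps. The statements below hold apart from $o(n)$ exceptions.

Let $i$ have role $a$, and let $j=\pi(i,(w,+))$. Type $(a,w)$ shows that $j$ has role $a$ or $a+1$. Suppose it has role $a$, and take a size-3 type with $w_a=w$ and hyperedge $\{i,j,l\}$. Then both $i$ and $j$ point to $l$ through slot $(w_{a-1},-)$. The hyperedge of type $(a-1,w_{a-1})$ at $l$ would equal both $\{i,l\}$ and $\{j,l\}$, which is impossible. Thus $+$ slots raise the role by one. Symmetrically, $-$ slots lower it by one.

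It follows that $f_{a,w}=\pi(\cdot,(w,+))$ is a bijection from the role class $V_a$ to $V_{a+1}$, again up to $o(n)$ exceptions. The size-3 types give $f_{2,w_2}f_{1,w_1}f_{0,w_0}=\mathrm{id}$. Identify the three classes by $f_{0,1}$ and $f_{1,1}$. The triples $(w,1,w^{-1})$ and $(1,w,w^{-1})$ show that $f_{0,w}=f_{1,w}=f_{2,w^{-1}}^{-1}$; call this map $f_w$. The remaining triples give $f_{vu}=f_vf_u$ whenever $u,v,vu\in\mathcal W$.

Correct the maps of the generators to permutations of $V_0$. In the resulting action, $wx=f_wx$ for all $w\in\mathcal W$, by induction on word length.

Finally, let $x\in V_0$ have label $(\gamma_w)$. Its partner in type $[w,\gamma_w]$ has role 1 and color $\gamma_w$, and points back through $(w,-)$. That partner is therefore $f_{0,w}x$. If $\gamma_w=\gamma_1$, the partner is also $f_{0,1}x$. Otherwise these two vertices have different colors. Hence $wx=x$ exactly when $\gamma_w=\gamma_1$, and $x$ is accepted. By Theorem A the machine halts. ∎

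We now build the channel. Fix a local system. For a multiple $m$ of 4, put
$$M=m^2,\qquad d=m^4,\qquad L=m^5,\qquad d_\tau=6\cdot2^\tau d,\qquad\bar d=\sum_\tau d_\tau.$$
Call $m$ *admissible* if $\bar d\le L$. Let $\mathbb F$ be the field with $2^L$ elements, and regard $\mathcal C=\prod_\tau\{0,1\}^{d_\tau}$ as a subset of $\mathbb F$.

- The sender observes $S=(B,C)$, uniform on $\mathbb F^K\times\mathcal C$.
- An independent flag $F$, hidden from the sender, equals 1 with probability $1/M$ and 0 otherwise. The state $T$ is $S$ if $F=1$ and an erasure otherwise.
- The input consists of a label $\ell$, a string $z$ of $r_\ell=\sum_{\tau\text{ active}}d_\tau/\kappa_\tau$ bits, and slot contents $X_k=(b_k,c_k)\in\mathbb F\times\mathcal C$ for $k\in[K]$. Write $Z=(\ell,z)$.

The channel draws independent uniform keys $\omega_1,\dots,\omega_K\in\mathbb F$. Define
$$A_k=b_k+\omega_kc_k,\qquad Q_\tau=\begin{cases}\bigoplus_{k\in\ell(\tau)}c_{k,\tau}&\tau\text{ active},\\ C_\tau&\text{otherwise.}\end{cases}\tag{7}$$
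The output is $(F,Z,\omega,A)$ if $F=0$ and $(F,Z,Q)$ if $F=1$. Its law depends only on the input and $T$.

**Lemma 2.** *If there is a perfect configuration, then $e^*\le Km$.*

*Proof.* Use its vertices as channel uses and send its labels. Fill the $K$ slots pointing to $j$ with $(B_{j,1},C_j),\dots,(B_{j,K},C_j)$. For each hyperedge $e$ of type $\tau$, its members each use $d_\tau/\kappa_\tau$ bits of $z$ to send $\bigoplus_{j\in e}C_{j,\tau}$.

At a flagged position $i$, these sums and $Q_i$ reveal $C_i$. Each $B_{i,k}$ is then recovered unless the position carrying it, which differs from $i$, is also flagged. The equivocation per symbol is at most $KL/M^2=Km$. ∎

The converse is proved in the next section.

**Proposition 1.** *Suppose that for every admissible $m$ there is an encoder, of some length $n$, with $H(T^n|Y^n)=O(mn)$ as $m\to\infty$. Then there are configurations whose fraction of inconsistent vertices tends to zero.*

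*Proof of Theorem 2.* By Lemmas 1 and 2 and Proposition 1, a machine runs forever if and only if $e^*>Km$ for some admissible $m$. An algorithm as in the theorem would recognize this inequality, by (6). Running it on all $m$ in parallel would recognize the machines that run forever, which is impossible. ∎

## IV. Converse for the Constructed Channels

In this section $m\to\infty$, the block length $n=n(m)$ is arbitrary, and all estimates are uniform over the sets that appear in them. The scales satisfy $Mm=L/M=o(d)$ and $d=o(L)$.

Let $\mathcal A=[n]\times[K]$ be the set of all slots. Keys and hashes $A_\alpha$ are defined for every slot, flagged or not. We write $S,Z,A,\omega,F$ for whole blocks, and $S_I,X_{\mathcal J},A_{\mathcal J}$ for their restrictions. Let $E$ be the flagged set, and put
$$\Gamma=(S_i,Q_i)_{i\in E},\qquad G=(A,Z,\Gamma).$$

The graph that we extract may depend on the data, so we use pointwise information:
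$$h(U|U')=-\log p(U|U',\omega,F),$$
evaluated at the realization. It is nonnegative and obeys the chain rule, and $h(S_I)=(KL+\bar d)|I|$.

For any conditional pmf $\phi$, Markov's inequality applied to $\phi/p$ gives
$$h(U|U')\le-\log\phi(U|U')+mn\tag{8}$$
except with probability $2^{-mn}$. We use only $2^{O(n)}$ instances of (8), each indexed by a bounded number of subsets of positions and slots. With probability tending to one, they all hold at once. In particular, for all subfamilies $U,U',U''$ of the variables $S_i,Q_i,X_\alpha,A_\alpha,Z,\Gamma$,
$$h(U|U',U'')\le h(U|U')+mn,\qquad h(U|U')\le\log|\mathcal U|+mn.\tag{9}$$
We use (9) without further mention. Applying its first part to $S_{I'\setminus I}$, and using the additivity of $h(S_I)$, gives
$$h(X_{\mathcal J}|S_{I\cap I'})\le h(X_{\mathcal J}|S_I)+h(X_{\mathcal J}|S_{I'})+mn.\tag{10}$$

The hypothesis of Proposition 1 enters in two ways.

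First, partition $[n]$ into $E_1,\dots,E_M$ by assigning each position an independent uniform index. Let $\mathcal A_a$ be the slots at positions outside $E_a$, and put $\varepsilon_a=h(S_{E_a}|A_{\mathcal A_a},Z)$. Each $E_a$ has the law of $E$, and $Q_E$ has $\bar dn/M$ bits on average. Hence
$$\mathbb E\sum_a\varepsilon_a\le M\,H(T^n|Y^n)+\bar dn=O(dn).\tag{11}$$

Second, $H(T^n|Y^n)\ge\sum_iH(T_i|(T_j)_{j\ne i},Y^n)$. When $F_i=1$, the conditioning variables are a function of $Q_i,A,Z,\omega$ and the flags and entries of $\Gamma$ at other positions. These variables and $S_i$ are jointly independent of $F_i$. Therefore
$$\mathbb E\sum_ih(S_i|Q_i,G)\le M\,H(T^n|Y^n)=o(dn).\tag{12}$$

We need two lemmas. The first says that a set of hashes splits into a decodable part and a uniform part. Its proof is the collision calculation of the leftover hash lemma [17], applied to all subsets.

**Lemma 3.** *With probability tending to one, for all $\mathcal A'\subseteq\mathcal A$ and $I\subseteq[n]$ there is $\mathcal J\subseteq\mathcal A'$ such that*

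*(a)* $h(X_{\mathcal J}|A_{\mathcal J},S_I,Z)=O(mn)$;

*(b)* $h(A_{\mathcal A'\setminus\mathcal J}|A_{\mathcal J},S_I,Z)\ge L|\mathcal A'\setminus\mathcal J|-O(mn)$.

*Proof.* Put $U=(S_I,Z)$. Two different slot contents have equal hashes with probability at most $2^{-L}$. Compare the true input with a conditionally independent copy given $U$, and sum over the set $\mathcal J$ of slots in $\mathcal A'$ where they agree. For fixed $S$ this gives
$$\mathbb E_\omega\,2^{-h(A_{\mathcal A'}|U)}\le\sum_{\mathcal J\subseteq\mathcal A'}2^{-h(X_{\mathcal J}|U)-L|\mathcal A'\setminus\mathcal J|}.$$
Let $\mathcal J$ index the largest term. By Markov's inequality and a union bound over $(\mathcal A',I)$,
$$h(A_{\mathcal A'}|U)\ge h(X_{\mathcal J}|U)+L|\mathcal A'\setminus\mathcal J|-O(mn).$$
Subtracting $h(A_{\mathcal J}|U)$ gives
$$h(A_{\mathcal A'\setminus\mathcal J}|A_{\mathcal J},U)\ge h(X_{\mathcal J}|A_{\mathcal J},U)+L|\mathcal A'\setminus\mathcal J|-O(mn).$$
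This implies (b). It also implies (a), since the left side is at most $L|\mathcal A'\setminus\mathcal J|+mn$. ∎

By (11), (12), and Markov's inequality, we can now **fix a realization** of $(S,\omega,F)$ with the following properties:

- All the required instances of (8), and Lemma 3, hold.
- $\sum_ih(S_i|Q_i,G)+L|E|=o(dn)$.
- $\sum_a\varepsilon_a=o(Ln)$ for all but a fraction $o(1)$ of the partitions. We call these partitions *good*.

This also fixes the labels $\ell_i$. A *demand* is a pair $(i,\tau)$ with $\tau$ active at $i$; its slots are the $(i,k)$ with $k\in\ell_i(\tau)$. The second lemma is a version of the acyclic bound of index coding [18].

**Lemma 4.** *Let $\emptyset=P_0\subseteq\dots\subseteq P_q=[n]$ with $q\le M$, and let slot sets $\mathcal J_l$ satisfy $h(X_{\mathcal J_l}|S_{P_l},A,Z)=O(mn)$. Call a demand $(i,\tau)$ with $i\in P_l\setminus P_{l-1}$ ready if all its slots lie in $\mathcal J_{<l}=\bigcup_{j<l}\mathcal J_j$. Then*
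$$\sum_{\text{ready}}d_\tau\le\sum_{\text{all demands}}\frac{d_\tau}{\kappa_\tau}+o(dn).$$

*Proof.* Describing the labels, the strings $z_i$, the hashes, and $\Gamma$ gives
$$h(G)\le KLn+\sum_ir_{\ell_i}+o(dn).$$
Let $P'=P_l\setminus P_{l-1}$. Given $X_{\mathcal J_{<l}}$ and $G$, the values $Q_{i,\tau}$ of the ready demands in $P'$ are known. Apply (8) with $\phi$ uniform on the other components of $Q_{P'}$, followed by the product of the conditional laws of $S_i$ given $(Q_i,G)$. We obtain
$$h(S_{P'}|X_{\mathcal J_{<l}},G)\le\bar d|P'|-\sum_{\text{ready in }P'}d_\tau+\sum_{i\in P'}h(S_i|Q_i,G)+mn.$$
Now use the chain rule in the order $G,S_{P_1},X_{\mathcal J_1},S_{P_2\setminus P_1},X_{\mathcal J_2},\dots$. The slot terms and the errors total $O(Mmn)=o(dn)$, so
$$(KL+\bar d)n=h(S)\le KLn+\sum_ir_{\ell_i}+\bar dn-\sum_{\text{ready}}d_\tau+o(dn).$$
The definition of $r_\ell$ finishes the proof. ∎

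*Proof of Proposition 1.* We proceed in five steps.

**Step 1. Almost every slot is assigned to exactly one other part.** Fix a good partition. Let $\mathcal J_a\subseteq\mathcal A_a$ be given by Lemma 3 with $\mathcal A'=\mathcal A_a$ and $I=E_a$. We claim that every set $\mathcal M$ of slots satisfies
$$\sum_ah(X_{\mathcal J_a}|A_{\mathcal M},S_{E_a},Z)\le L\Big(|\mathcal M|+\sum_a|\mathcal J_a\setminus\mathcal M|-Kn\Big)+o(Ln).\tag{13}$$

To see this, put $U_a=(A_{\mathcal M\cap\mathcal A_a},Z)$. The chain rule gives
$$h(S_{E_a}|U_a)=\varepsilon_a+h(A_{\mathcal A_a\setminus\mathcal M}|U_a)-h(A_{\mathcal A_a\setminus\mathcal M}|U_a,S_{E_a}).$$
The middle term is at most $L|\mathcal A_a\setminus\mathcal M|+mn$. Expand the last term with the slots of $\mathcal J_a$ first. By Lemma 3(a), they contribute at least $h(X_{\mathcal J_a}|U_a,S_{E_a})-O(mn)$. By Lemma 3(b), the others contribute at least $L|\mathcal A_a\setminus(\mathcal J_a\cup\mathcal M)|-O(mn)$. Hence
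$$h(S_{E_a}|U_a)+h(X_{\mathcal J_a}|U_a,S_{E_a})\le\varepsilon_a+L|\mathcal J_a\setminus\mathcal M|+O(mn).$$
On the other hand,
$$\sum_ah(S_{E_a}|U_a)\ge h(S|A_{\mathcal M},Z)-O(Mmn)\ge L(Kn-|\mathcal M|)-o(Ln).$$
Summing over $a$ proves (13).

Taking $\mathcal M=\bigcup_a\mathcal J_a$ shows that the sets $\mathcal J_a$ cover all but $o(n)$ slots.

Next, apply Lemma 4 with the parts $E_a$ as layers, in uniformly random order, together with their sets $\mathcal J_a$. No slot at a position in $E_a$ lies in $\mathcal J_a$. So a demand whose slots are all covered is ready with probability at least $1/\kappa_\tau$. A size-2 demand whose slot is covered twice is ready with probability at least $2/3$. Every slot belongs to a size-2 demand. Averaging Lemma 4 therefore shows that only $o(n)$ slots are covered more than once.

**Step 2. The assigned part determines the slot.** For a slot $\alpha$ covered exactly once, let $a(\alpha)$ be the index with $\alpha\in\mathcal J_{a(\alpha)}$. For the other slots, and for partitions that are not good, let $a(\alpha)$ be any index other than that of the part containing the slot's position. For $\Theta\subseteq[M]$, put
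$$I_\Theta=\bigcup_{a\in\Theta}E_a,\qquad\mathcal J_\Theta=\{\alpha:a(\alpha)\in\Theta\}.$$

Apply (13) with $\mathcal M$ the set of slots covered more than once. Its right side is at most $o(Ln)$. Moreover, $A_{\mathcal M}$, $Z$, and the contents of the $o(n)$ exceptional slots have $o(Ln)$ bits in total. Thus there is $\eta\to0$, with $\eta\ge1/m$, such that for all good partitions and all $\Theta$,
$$h(X_{\mathcal J_\Theta}|S_{I_\Theta})\le\eta Ln.\tag{14}$$

We also have $h(S|A,Z)\le\sum_a\varepsilon_a+O(Mmn)=o(Ln)$, so $h(A)\ge KLn-o(Ln)$. Consequently, every slot set $\mathcal D$ satisfies
$$h(X_{\mathcal D})\ge h(A_{\mathcal D})\ge L|\mathcal D|-o(Ln).\tag{15}$$

**Step 3. Slots point to single positions.** For each $I\subseteq[n]$, choose a slot set $\mathcal J(I)$ maximizing
$$\sqrt\eta\,L|\mathcal J|-h(X_{\mathcal J}|S_I).$$
This choice does not involve a partition. Comparison with the empty set gives $h(X_{\mathcal J(I)}|S_I)=o(Ln)$.

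For a good partition, comparison with $\mathcal J(I_\Theta)\cup\mathcal J_\Theta$ and (14) give $|\mathcal J_\Theta\setminus\mathcal J(I_\Theta)|=o(n)$. The set $\mathcal D=\mathcal J(I_\Theta)\setminus\mathcal J_\Theta$ lies in $\mathcal J_{\Theta^c}$. Applying (10) to $I_\Theta$ and its complement gives $h(X_{\mathcal D})=o(Ln)$, and then $|\mathcal D|=o(n)$ by (15). Hence
$$|\mathcal J(I_\Theta)\,\triangle\,\mathcal J_\Theta|=o(n).\tag{16}$$

We now apply Håstad's dictatorship test [19]. Put $f_\alpha(I)=-1$ if $\alpha\in\mathcal J(I)$, and $f_\alpha(I)=1$ otherwise. Its Fourier coefficients are $\hat f_\alpha(P)=\mathbb E_I[f_\alpha(I)(-1)^{|I\cap P|}]$, with $I$ uniform.

Independently of the partition, choose $\Theta,\Theta',\Theta''\subseteq[M]$ uniformly subject to the following condition: each membership pattern of even weight occurs at $3M/16$ indices, and each pattern of odd weight at $M/16$ indices. Let $I,I',I''$ be the corresponding unions of parts. Then $I$ and $I'$ are independent and uniform, and $I''$ differs from $I\triangle I'$ at each position independently with probability $1/4$.

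By (16), we may replace $f_\alpha(I_\Theta)$ by $(-1)^{\mathbf 1[a(\alpha)\in\Theta]}$, and likewise for $\Theta'$ and $\Theta''$, at an average cost $o(1)$. Thus, on average over $\alpha$,
$$\hat f_\alpha(\emptyset)^2=\mathbb Ef_\alpha(I)f_\alpha(I')=o(1),$$
$$\sum_P2^{-|P|}\hat f_\alpha(P)^3=\mathbb Ef_\alpha(I)f_\alpha(I')f_\alpha(I'')=\tfrac12+o(1).$$
By Parseval's identity, the last sum is at most
$$|\hat f_\alpha(\emptyset)|+\tfrac12\max\Big\{\max_j\hat f_\alpha(\{j\}),\tfrac12\Big\}.$$
Let $\pi(\alpha)$ maximize $\hat f_\alpha(\{j\})$ over $j$. The average of these maxima tends to one, which means that
$$\mathbb E_I|\mathcal J(I)\,\triangle\,\pi^{-1}(I)|=o(n).\tag{17}$$

If a slot $\alpha$ points to its own position, the events $\pi(\alpha)\in I_\Theta$ and $a(\alpha)\in\Theta$ disagree with probability at least $1/2$. By (16) and (17), there are only $o(n)$ such slots.

**Step 4. The pointers work for every set of positions.** By (17), $\mathbb E_Ih(X_{\pi^{-1}(I)}|S_I)=o(Ln)$. Fix any $P\subseteq[n]$. If $I$ is uniform, so is $I'=I\triangle P^c$, and $I\cap I'=I\cap P$. By (10),
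$$\mathbb E_Ih(X_{\pi^{-1}(I\cap P)}|S_{I\cap P})=o(Ln).$$
Adding the same bound for $I^c$ gives
$$h(X_{\pi^{-1}(P)}|S_P)=o(Ln).\tag{18}$$

This has two consequences. First, apply Lemma 3 with $\mathcal A'=\pi^{-1}(P)$ and $I=P$. By (b) and (18), the resulting set $\mathcal J$ contains all but $o(n)$ slots of $\pi^{-1}(P)$. By (a), it satisfies $h(X_{\mathcal J}|S_P,A,Z)=O(mn)$, as Lemma 4 requires.

Second, (15) and (18) give $|\pi^{-1}(P)|\le(K+1)|P|+o(n)$. Take $P$ to be the positions of in-degree at least $2K+2$. It follows that only $o(n)$ slots point to such positions.

**Step 5. Almost every vertex is consistent.** Discard the $o(n)$ demands having a slot that points to its own position or to a position of in-degree at least $2K+2$. The sets $e_\tau(i)$ of the retained demands form a hypergraph of bounded degree. For a hyperedge $e$ and $j\in e$, put
$$w_j(e)=\sum\{2^\tau:(j,\tau)\text{ is retained and }e_\tau(j)=e\}.$$
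Call $e$ *balanced* if $w_j(e)$ is the same for all $j\in e$. Let $u$ be the number of unbalanced hyperedges. Let $v$ be the number of retained demands with $|e_\tau(i)|<\kappa_\tau$.

For distinct times $t_1,\dots,t_n\in(0,1]$, define
$$\Phi(t)=\sum_ew_{\operatorname{last}(e)}(e),\qquad\Phi_0=\sum_{\text{all demands}}2^\tau/\kappa_\tau,$$
where $\operatorname{last}(e)$ is the vertex of $e$ with the largest time. For independent uniform times,
$$\mathbb E\Phi(t)=\sum_{\text{retained}}\frac{2^\tau}{|e_\tau(i)|}\ge\Phi_0+\frac v3-o(n).$$

Because degrees are bounded, we can select $\Omega(u)$ inclusion-minimal unbalanced hyperedges so that no hyperedge meets two of them. For each selected $e$, consider the event that its vertices precede all other vertices of the hyperedges meeting $e$, and that its last vertex does not maximize $w_j(e)$. This event has probability bounded below by a positive constant. When it occurs, exchange the time of the last vertex with that of a maximizer.

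The contribution of $e$ then rises by at least one. Hyperedges strictly inside $e$ are balanced, and all other hyperedges keep their last vertex. So the modified times $t'$ satisfy
$$\mathbb E\Phi(t')\ge\Phi_0+v/3+\Omega(u)-o(n).$$

For an upper bound, fix $q$ and apply Lemma 4 to $P_l=\{i:t_i'\le l/q\}$, with the slot sets from Step 4. Two vertices of a given hyperedge share a layer with probability $O(1/q)$, because their times come from a bounded set of the original times. Outside these hyperedges, all but $q\cdot o(n)$ of the demands counted by $\Phi(t')$ are ready. Dividing Lemma 4 by $6d$ gives
$$\mathbb E\Phi(t')\le\Phi_0+O(n/q)+q\cdot o(n).$$
Let $m\to\infty$ and then $q\to\infty$. We conclude that $u+v=o(n)$.

For all but $o(n)$ vertices, therefore, every demand is retained and has a balanced hyperedge of the right size. Binary expansions are unique, so $w_j(e)=w_i(e)$ means that $i$ and $j$ assign the same types to $e$. Such vertices are consistent. ∎

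## V. Extension to Distortion

We return to a channel $p(y|x,s)$ whose state is known exactly and noncausally to the sender. Let
$$D^*=\inf\frac1n\sum_{i=1}^n\Pr\{\hat S_i(Y^n)\ne S_i\},$$
where the infimum is over block lengths, encoders, and estimators. This is the zero-rate endpoint of the capacity–distortion tradeoff under Hamming distortion.

**Theorem 3.** *There is no algorithm that, given rational $p(s)$, $p(y|x,s)$, and $\theta$, halts exactly when $D^*>\theta$. In particular, no algorithm approximates $D^*$ to a prescribed accuracy.*

*Proof.* Modify the channel of Section III as follows. The state is $(S,N)$, where $N$ is an independent uniform string of $M^2L$ bits, and the sender knows all of it. The flag is now internal channel noise. When $F=1$, the channel also outputs $N$.

If there is a perfect configuration, the code of Lemma 2 gives
$$D^*\le1-1/M+K/M^2.\tag{19}$$

Conversely, suppose (19) holds, and take a code with distortion at most $1-1/M+(K+1)/M^2$. Let $\nu$ count the unflagged positions at which $N_i$ is guessed correctly. Condition on the flags, the keys, and the strings $N_i$ at flagged positions. The rest of the output then has $2^{O(Ln)}$ possible values.

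Each value specifies one vector of guesses. For a fixed vector with $\nu'$ correct unflagged entries, $\mathbb E\,2^{\nu'M^2L}\le2^n$. Summing over the values gives $\mathbb E\,2^{\nu M^2L}\le2^{O(Ln)}$, so $\mathbb E\nu=O(n/M^2)$ by Jensen's inequality.

The expected number of flagged positions is $n/M$. It follows that only $O(n/M^2)$ of them are estimated incorrectly on average. Describing the set of these positions and their values $S_i$ gives, for $T$ and $Y$ as in Section III,
$$H(T^n|Y^n,N^n)\le n+O(Ln/M^2)=O(mn).$$
Fixing the best value of $N^n$ produces an encoder as in Proposition 1.

By Lemma 1, a machine therefore runs forever if and only if (19) fails for some admissible $m$. The proof ends as for Theorem 2. ∎

By a *single-letter formula* we mean the optimum of a continuous computable function of a pmf, over alphabets whose sizes are computable from the instance, subject to finitely many weak inequalities between such functions. This covers the usual expressions in mutual informations and expectations with cardinality bounds. A maximum of this kind gives a candidate for $\Delta^*$, and a minimum gives a candidate for $D^*$.

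**Corollary 2.** *No single-letter formula gives $\Delta^*$ for all channels with imperfect state information, or $D^*$ for all channels with perfect state information. In particular, for every $k$ the hybrid coding bound*
$$\min\big\{\Pr\{\hat s(U,Y)\ne S\}:\ I(U;Y)\ge I(U;S)\big\},$$
*even when applied to blocks of $k$ channel uses with per-symbol distortion, is not tight for some channel.*

*Proof.* If such a maximum is below $\theta$, or such a minimum is above $\theta$, then by compactness a finite grid search certifies it. This would contradict Theorem 2 or Theorem 3. For each fixed $k$, the support lemma bounds the alphabet of $U$, so the hybrid bound is a formula of this kind. ∎

## VI. Concluding Remarks

State amplification has a single-letter solution whenever the sender knows the target and performance is measured by list size. Theorems 2 and 3 show that neither condition can be removed in general. The reason is that a code can carry data about one position in the input of another without the receiver ever decoding that input. The best arrangement of such copies is a problem about finite graphs, and that problem is undecidable.

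The alphabets in our construction are large and grow with the instance. The results therefore leave open the optimal tradeoff for particular families, such as channels with binary states. Corollary 2 also proves the failure of hybrid coding without exhibiting a small channel on which it fails.
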